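\documentclass[aps,prd,preprint,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Inclusive pseudoscalar quarkonium production in ultraperipheral collisions:\\ color-octet channels and nuclear survival}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existing prediction for inclusive $\eta_c$ production by photon fusion in Pb-Pb ultraperipheral collisions, 194 nb at $\sqrt{S_{\rm NN}}=5.52$ TeV and $p_t\ge1$ GeV, keeps only the color-singlet $\eta_c+c+\bar c$ channel and lets the ions overlap. We lift both restrictions. We derive the two-photon luminosity of non-overlapping nuclei in closed form, for both relative linear polarizations and with a bounded remainder. It confines the next-to-leading-order singlet cross section to 160--185 nb and gives similar intervals for $\eta_b$ and $B_c$. We then add the leading-order $^3S_1^{[8]}$ and $^1P_1^{[8]}$ channels, which start one power of $\alpha_s$ earlier. The $\eta_c$ cross section becomes 1.7--2.6 $\mu$b for five of six current sets of long-distance matrix elements, 9 to 13 times the earlier value, and 0.43 $\mu$b for the sixth. The $\eta_b$ cross section also rises by an order of magnitude.

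\vspace{2mm}
\noindent Keywords: heavy quarkonium, color-octet mechanism, two-photon luminosity, ultraperipheral collisions
\end{abstract}

\maketitle

\section{INTRODUCTION}

In non-relativistic QCD (NRQCD) \cite{BBL,Petrelli}, a quarkonium cross section is a sum over the spin and color states of a heavy quark pair $Q\bar Q$. Each term is a perturbative coefficient times a long-distance matrix element (LDME). For $\eta_c$ and $\eta_b$, the state of lowest order in the quark velocity is $^1S_0^{[1]}$, and the leading octet states are $^1S_0^{[8]}$, $^3S_1^{[8]}$ and $^1P_1^{[8]}$. The octet LDMEs are small, but they can control the rate when the singlet coefficient is suppressed. Their fitted values still disagree.

An ultraperipheral collision (UPC) of heavy ions acts as a collision of two beams of quasi-real photons, with a luminosity proportional to the fourth power of the ion charge \cite{BB}. The ions stay intact only if they do not overlap. This condition correlates the two photon fluxes and makes the rate depend on the relative linear polarization of the photons. It was formulated by Baur and Ferreira Filho \cite{BFF} and by Cahn and Jackson \cite{CJ}, who fitted their numerical luminosity. Present programs also impose it numerically \cite{gUPC,libepa}. The leading cubic logarithm of the luminosity has long been known \cite{BB}.

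Several quarkonium processes have been studied in this setting. Ref.~\cite{GM} treats $\gamma\gamma\to\eta_c$, which gives almost no transverse momentum $p_t$, and Refs.~\cite{Azim,Zhan} treat exclusive $J/\psi+\gamma$. For inclusive pseudoscalar production at nonzero $p_t$, the best result we know is that of Jiang, Li, Liang, Liu, Qiao, Si and Yang \cite{Jiang}, reviewed in Ref.~\cite{Review}. From the next-to-leading-order (NLO) calculation of singlet $\gamma\gamma\to\eta_c+c+\bar c$ \cite{YCQ}, they obtain 194 nb and 1275 nb in Pb-Pb collisions at $\sqrt{S_{\rm NN}}=5.52$ and 39.4 TeV. They set the survival probability to one and include no octet state.

In this paper we improve that prediction, for the same cuts, in three steps. We evaluate the luminosity of non-overlapping nuclei analytically, up to a bounded power correction. We turn it into bounds on the NLO singlet cross sections that need no knowledge of their shape in energy. Finally we add the $O(\alpha^2\alpha_s)$ octet contribution, which we find to be dominant. The $2\to2$ matrix elements in the last step are known \cite{GTW,KKMS,MSN}. The idea of probing octet states with $\gamma\gamma\to Q\bar Q+g$ goes back to Ref.~\cite{MMP} for $J/\psi$, and $\eta_c$ has been proposed as such a probe in photoproduction \cite{HYC,FQ}. To our knowledge, the closed-form luminosity, the bounds and the resulting UPC cross sections are new.

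Section \ref{sec:form} contains the derivations. Section \ref{sec:num} gives the cross sections and their uncertainties, and Sec.~\ref{sec:sum} summarizes.

\section{FORMULATION}
\label{sec:form}

Consider identical ions of charge $Z$, radius $R_A$ and Lorentz factor $\gamma_L=\sqrt{S_{\rm NN}}/(2m_N)$. Up to terms of order $\gamma_L^{-2}$, the density of photons of energy $\omega$ at distance $b>R_A$ is \cite{BB}
\begin{equation}
\frac{dN}{d\ln\omega\,d^2b}=\frac{Z^2\alpha}{\pi^2b^2}\,g\Big(\frac{\omega b}{\gamma_L}\Big),\qquad g(\xi)=\xi^2K_1^2(\xi),
\end{equation}
and the photons are polarized along $\mathbf b$. Let $\mathbf b_{1,2}$ point from the two ions to the fusion point, with relative angle $\phi\in(-\pi,\pi)$. Write $b_{1,2}=R_Ae^{u\pm v}$, so that $b_{1,2}>R_A$ means $|v|<u$. Since
$|\mathbf b_1-\mathbf b_2|^2=4R_A^2e^{2u}[\sinh^2v+\sin^2(\phi/2)]$, the ions overlap in the region
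\begin{equation}
\Omega:\quad |v|<u,\qquad \sinh^2v+\sin^2(\phi/2)<e^{-2u}.
\label{eq:Omega}
\end{equation}
We treat the ions as black disks and exclude $\Omega$, as in Refs.~\cite{BFF,CJ}.

Let $W$ and $Y$ be the mass and rapidity of the photon pair, $z=Wm_NR_A/\sqrt{S_{\rm NN}}$ and $\kappa=2Z^2\alpha/\pi$. For cuts on $p_t$ alone, the shift $Y\to Y-v$ removes $v$ from the fluxes, and
\begin{equation}
\sigma=\frac{\kappa^2}{2}\int\frac{dW^2}{W^2}\Big[(F-\Delta_+)\,\hat\sigma_\parallel+(F-\Delta_-)\,\hat\sigma_\perp\Big].
\label{eq:master}
\end{equation}
Here $\hat\sigma_{\parallel,\perp}(W)$ are the $\gamma\gamma$ cross sections for parallel and perpendicular polarizations, and
\begin{gather}
G(z)=\int dY\,g(ze^Y)g(ze^{-Y}),\qquad F(z)=\int_0^\infty 4u\,G(ze^u)\,du,\nonumber\\
\Delta_\pm(z)=\int_\Omega d\mu\,(1\pm\cos2\phi)\,G(ze^u),\qquad d\mu=\frac{du\,dv\,d\phi}{\pi}.
\label{eq:defs}
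\end{gather}
Dropping $\Delta_\pm$ gives the factorized cross section of Ref.~\cite{Jiang}, which we call $\sigma_0$.

We first evaluate $F$. The function $g$ falls monotonically from 1 to 0, so there is a random variable $X$ with $\Pr(X>\ln\xi)=g(\xi)$. Formula 6.576.4 of Ref.~\cite{GR} gives
\begin{equation}
\mathbb E\,e^{sX}=s\int_0^\infty d\xi\,\xi^{s+1}K_1^2(\xi)=\frac{2^s\,\Gamma^3(1+s/2)\,\Gamma(2+s/2)}{\Gamma(2+s)}
\end{equation}
for $s>0$. The outer equality extends by analyticity to $s>-2$. Expanding the logarithm, the first three cumulants of $X$ are $\ln2-\gamma_E-\frac12$, $\frac34$ and $\zeta(3)-\frac74$, while $s=-1$ gives $\mathbb E\,e^{-X}=\pi^2/4$. Take independent copies $X_{1,2}$ and put $T=\frac12(X_1+X_2)-\ln z$. Then
\begin{equation}
L\equiv\mathbb E\,T=\ln\frac{2e^{-\gamma_E-1/2}}{z},\qquad \mathbb E\,e^{-2T}=\frac{\pi^4z^2}{16}.
\label{eq:L}
\end{equation}
The values of $Y$ that satisfy $X_{1,2}>\ln z+u\pm Y$ form an interval of length $2(T-u)_+$, where $(a)_+=\max(a,0)$. Hence $G(ze^u)=2\,\mathbb E(T-u)_+$, and
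\begin{equation}
F=\frac43\,\mathbb E\,(T)_+^3=\frac43L^3+\frac32L+\frac{\zeta(3)}3-\frac7{12}+\frac43\,\mathbb E\,(-T)_+^3 .
\label{eq:F}
\end{equation}
Because $(-T)_+^3\le[3/(2e)]^3e^{-2T}$, the last term lies between 0 and $1.37z^2$.

In the same way $\Delta_\pm=\mathbb E\,d_\pm(T)$, where
\begin{equation}
d_\pm(\tau)=2\int_\Omega d\mu\,(1\pm\cos2\phi)(\tau-u)_+ .
\end{equation}
Define $a_n=\int_\Omega d\mu\cos n\phi$ and $c_n=\int_\Omega d\mu\,u\cos n\phi$. At fixed $u$, the region $\Omega$ lies inside the ellipse $v^2+\phi^2/\pi^2<e^{-2u}$, of area $\pi^2e^{-2u}$. Writing $(\tau-u)_+=\tau-u+(u-\tau)_+$, we find for every real $\tau$
\begin{equation}
0\le d_\pm(\tau)-2(a_0\pm a_2)\tau+2(c_0\pm c_2)\le4\pi\int_\tau^\infty du\,(u-\tau)e^{-2u}=\pi e^{-2\tau}.
\label{eq:d}
\end{equation}

The four constants can be found exactly. It helps to allow a general exclusion distance $\rho R_A$ with $\rho\ge2$, and to set $\lambda=\ln\rho$ and $q=\rho^{-2}$. By symmetry we take $b_1>b_2$ and double the result. Put $r=2v>0$ and $w=e^{r+i\phi}$. The overlap condition becomes $0<u-r/2<\ell$, with $\ell=(\ln[\rho/|w-1|])_+$. Integration over $u$ gives
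\begin{equation}
a_n=\frac1\pi\int dr\,d\phi\;\ell\cos n\phi,\qquad
c_n=N_n+\frac1{2\pi}\int dr\,d\phi\;\ell\,r\cos n\phi,
\end{equation}
where $N_n=(2\pi)^{-1}\int dr\,d\phi\,\ell^2\cos n\phi$.

Now $\ell$ is the Green function of the disk $|w-1|<\rho$ with its pole at the center. For a continuously differentiable, piecewise smooth function $\psi$ that vanishes on $|w|\le1$, Green's formula therefore reads
\begin{equation}
\frac1{2\pi}\int dr\,d\phi\;\ell\,(\partial_r^2+\partial_\phi^2)\psi=\overline\psi .
\end{equation}
The bar is the average over $\theta$ on the circle $w=1+\rho e^{i\theta}$, which lies in $|w|\ge1$. The sources $1$, $r$, $\cos2\phi$ and $r\cos2\phi$ are produced, in this order, by
\begin{equation}
\psi=\frac{r^2}2,\quad\frac{r^3}6,\quad\frac{\cosh2r-1}4\cos2\phi,\quad\frac{\sinh2r-2r}8\cos2\phi\qquad(r>0).
\end{equation}
On the circle, $r=\lambda+{\rm Re}\ln(1+e^{i\theta}/\rho)$, $e^{2i\phi}=e^{i\theta}(1+\rho e^{i\theta})/(\rho+e^{i\theta})$ and $e^{\pm2r}\cos2\phi={\rm Re}\,w^{\pm2}$. The constant terms of the Fourier series in $\theta$ are
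\begin{gather}
\overline{r^2}=\lambda^2+\tfrac12{\rm Li}_2(q),\qquad
\overline{r^3}=\lambda^3+\tfrac32\lambda\,{\rm Li}_2(q)-\tfrac32S_{1,2}(q),\nonumber\\
\overline{e^{2r}\cos2\phi}=1,\qquad \overline{e^{-2r}\cos2\phi}=\overline{\cos2\phi}=0,\nonumber\\
\overline{r\cos2\phi}=\tfrac12\big[1+(\rho^2-1)\ln(1-q)\big],
\end{gather}
with $S_{1,2}(q)=\sum_{k>j\ge1}q^k/(k^2j)$.

Only $N_n$ remains. It obeys $dN_n/d\lambda=a_n$, and we fix the integration constant at $\rho\to\infty$. There the domain may be replaced by $0<r<\lambda$ with an error $O(\rho^{-3})$, and $\ell=\lambda-r+\sum_{k\ge1}e^{-kr}\cos(k\phi)/k$. Termwise integration gives
\begin{equation}
N_0-\frac{\lambda^3}3\to\frac{\zeta(3)}4,\qquad
N_2-\frac\lambda4\to\frac14\sum_{k\ge1}\frac1{k(k+1)(k+2)}=\frac1{16}.
\end{equation}
Collecting these results,
\begin{align}
a_0&=\lambda^2+\tfrac12{\rm Li}_2(q),&
c_0&=\tfrac12\lambda^3+\tfrac14\big[\zeta(3)-{\rm Li}_3(q)+\lambda\,{\rm Li}_2(q)-S_{1,2}(q)\big],\nonumber\\
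a_2&=\tfrac14,&
c_2&=\tfrac14\lambda-\tfrac18(\rho^2-1)\ln(1-q).
\label{eq:const}
\end{align}
At $\rho=2$ we have $a_0=0.61428$, $c_0=0.44410$ and $c_2=0.28117$. Equations \eqref{eq:L}, \eqref{eq:F} and \eqref{eq:d} then give the luminosity of non-overlapping nuclei,
\begin{gather}
F-\Delta_\pm=\mathcal F(L)\mp\big(\tfrac12L-0.5623\big)+\mathcal R_\pm,\qquad |\mathcal R_\pm|\le\frac{\pi^5z^2}{16},\nonumber\\
\mathcal F(L)=\tfrac43L^3+0.2714\,L+0.7055 .
\label{eq:lumi}
\end{gather}
As a check, the numerical fit of Ref.~\cite{CJ} reads in our notation $\frac34\mathcal F\simeq1.909e^{-5.132z}+12.35e^{-9.896z}+46.28e^{-30.42z}$. It gives 19.1 and 7.94 at $z=0.05$ and $0.1$, where Eq.~\eqref{eq:lumi} gives 18.9 and 7.98.

We next bound the loss $\sigma_0-\sigma$ for a process of which only $\sigma_0$ is known. We assume $\hat\sigma_{\parallel,\perp}(W)\ge0$. This holds for physical cross sections, and it is the only property of the NLO approximation that we need. The claim is
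\begin{equation}
\sigma\le(1-\epsilon)\,\sigma_0,\qquad
\sigma(5.52~{\rm TeV})\ge\sigma_0(5.52~{\rm TeV})-0.026\,\sigma_0(39.4~{\rm TeV}),
\label{eq:bounds}
\end{equation}
where $\epsilon=\min_\pm\Delta_\pm/F$ is evaluated at the threshold of the process.

For the first inequality it suffices to show that $\Delta_\pm/F$ increases with $z$. By Eq.~\eqref{eq:defs}, this ratio is the mean of a function $h_\pm(u)$ with weight $uG(ze^u)\,du$. Here $h_\pm(u)$ is the average, over $\phi$ and $v/u\in(-1,1)$, of $1\pm\cos2\phi$ times the indicator of $\Omega$. Equation \eqref{eq:Omega} shows that $h_\pm$ is non-increasing. Moreover,
\begin{equation}
\frac{d^2\ln g}{d(\ln\xi)^2}=-2\xi^2\,\frac{K_0K_2-K_1^2}{K_1^2}=-\frac4{K_1^2}\int_\xi^\infty\frac{d\xi'}{\xi'}\,g(\xi')<0 .
\end{equation}
Integrating a log-concave function over one variable preserves log-concavity \cite{Prekopa}, so $\ln G$ is concave in $\ln z$. For $z'>z$, the factor $G(z'e^u)/G(ze^u)$ is thus non-increasing in $u$. By Chebyshev's integral inequality, multiplying the weight by this factor cannot lower the mean of $h_\pm$.

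For the second inequality, Eq.~\eqref{eq:d} gives $d_\pm(\tau)\le1.7286\,(\tau-0.765)$ for $\tau\ge1.6$. Since $d_\pm$ is convex and vanishes for $\tau\le0$, we also have $d_\pm(\tau)\le0.903\,\tau$ on $[0,1.6]$. Let $\Lambda=\ln(39.4/5.52)=1.965$. The inequality of arithmetic and geometric means gives
\begin{equation}
\tau-\tau_0\le\frac{4(\tau+\Lambda)^3}{27(\tau_0+\Lambda)^2}\qquad(\tau\ge\tau_0\ge0).
\end{equation}
Using it with $\tau_0=0.765$ and $\tau_0=0$, we get $d_\pm(\tau)\le0.026\cdot\frac43(\tau+\Lambda)_+^3$ for all $\tau$. The expectation at $\tau=T$ is $\Delta_\pm(z)\le0.026\,F(ze^{-\Lambda})$, and $F(ze^{-\Lambda})$ is the factorized luminosity at 39.4 TeV. Integration against $\hat\sigma_{\parallel,\perp}$ completes the proof. A larger upper limit on $W$ at the higher energy, as used in Ref.~\cite{Jiang}, preserves the inequality.

We turn to the octet channels. At $O(\alpha^2\alpha_s)$, a pair with $p_t>0$ recoils against a single gluon and must be an octet. All six diagrams have the same color factor, so charge conjugation forbids $^1S_0^{[8]}$. Of the four states named in the Introduction, this leaves
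\begin{equation}
\gamma+\gamma\to Q\bar Q[{}^3S_1^{[8]}]+g,\qquad\gamma+\gamma\to Q\bar Q[{}^1P_1^{[8]}]+g .
\end{equation}
Flavor conservation excludes such a process for $B_c$.

Let $M=2m_Q$ and measure the Mandelstam variables in units of $M^2$, so that $x=W^2/M^2$ and $x+\hat t+\hat u=1$. Put $\mathcal P=x\hat t+\hat t\hat u+\hat ux$ and $\mathcal Q=x\hat t\hat u$. The cross sections for $gg\to Q\bar Q+g$ in the singlet $^3S_1$ and $^1P_1$ states \cite{GTW} are given by Eqs.~(21) and (22) of Ref.~\cite{MSN}:
\begin{gather}
\frac{d\hat\sigma}{d\hat t}=\frac{10\pi\alpha_s^3|R(0)|^2}{9M^5x^2}\,\Phi_S,\qquad
\frac{d\hat\sigma}{d\hat t}=\frac{40\pi\alpha_s^3|R'(0)|^2}{3M^7x^2}\,\Phi_P,\nonumber\\
\Phi_S=\frac{\mathcal P^2-\mathcal Q}{(\mathcal Q-\mathcal P)^2},\qquad
\Phi_P=\frac{\mathcal P^2-\mathcal P+\mathcal Q(5-7\mathcal P+2\mathcal P^2)+4\mathcal Q^2}{(\mathcal Q-\mathcal P)^3}.
\end{gather}
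They come from the same six diagrams, with the color factor $d^{abc}/(4\sqrt3)$, whose square averages to $5/1152$. Our color factor is $\sqrt2\,{\rm Tr}(T^aT^b)$, whose square sums to 4. We also replace $\alpha_s^3$ by $\alpha^2\alpha_se_Q^4$. The octet normalization is $|R(0)|^2\to\pi\langle\mathcal O({}^3S_1^{[8]})\rangle/6$ and $|R'(0)|^2\to\pi\langle\mathcal O({}^1P_1^{[8]})\rangle/18$ \cite{MSN}. The unpolarized octet cross section is then
\begin{equation}
\frac{d\hat\sigma_8}{d\hat t}=\frac{C}{x^2}\big(O_S\Phi_S+O_P\Phi_P\big),\qquad C=\frac{512\pi^2\alpha^2\alpha_se_Q^4}{3M^5},
\end{equation}
where $O_S=\langle\mathcal O^{\eta_Q}({}^3S_1^{[8]})\rangle$ and $O_P=\langle\mathcal O^{\eta_Q}({}^1P_1^{[8]})\rangle/m_Q^2$.

The angular integral is elementary. With $y=(1-\hat t)(1-\hat u)=x(1+p_t^2/M^2)$, one has $\mathcal P=y-x^2$, $\mathcal Q=x(y-x)$ and $\mathcal Q-\mathcal P=(x-1)y$. For a cut $p_t\ge pM$ we parametrize
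\begin{equation}
x=1+2p^2+2p\sqrt{1+p^2}\cosh\beta,\qquad\delta=p\sqrt{1+p^2}\sinh\beta,\qquad\beta\ge0 .
\end{equation}
With $A=(x+1)/2$ and $\nu=(\hat u-\hat t)/2$ we have $y=A^2-\nu^2$, and the cut reads $|\nu|\le\delta$. The integrals $I_k=\int d\hat t/y^k$ are
\begin{equation}
I_0=2\delta,\qquad I_1=\frac1A\ln\frac{A+\delta}{A-\delta},\qquad
I_{k+1}=\frac1{2kA^2}\left[\frac{2\delta}{(A^2-\delta^2)^k}+(2k-1)I_k\right].
\end{equation}
Expanding the numerators in $y$, we obtain for $H_{S,P}=\int d\hat t\,\Phi_{S,P}$
\begin{align}
(x-1)^2H_S={}&I_0-x(2x+1)I_1+x^2(x^2+1)I_2,\nonumber\\
(x-1)^3H_P={}&2xI_0-(4x^3-2x^2+7x-1)I_1\nonumber\\
&+(2x^5+4x^4-x^3+5x^2+5x-1)I_2-2x^2(x^4+x^2+2)I_3 .
\end{align}
Since $dx=2\delta\,d\beta$, the term $\mathcal F$ of Eq.~\eqref{eq:lumi} yields
\begin{gather}
\sigma_8=\kappa^2C\,(J_SO_S+J_PO_P),\nonumber\\
J_n=\int_0^\infty d\beta\;j_n\,\mathcal F\big(L_0-\tfrac12\ln x\big),\qquad j_n=\frac{2\delta H_n}{x^3},
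\label{eq:octet}
\end{gather}
where $L_0$ is the value of $L$ at $W=M$. In each channel $|\hat\sigma_\parallel-\hat\sigma_\perp|\le\hat\sigma_\parallel+\hat\sigma_\perp$. The other terms of Eq.~\eqref{eq:lumi} therefore change $J_n$ by at most
\begin{equation}
\int_0^\infty d\beta\;j_n\Big(\big|\tfrac12L-0.5623\big|+\frac{\pi^5z^2}{16}\Big).
\label{eq:err}
\end{equation}

\section{NUMERICAL RESULTS}
\label{sec:num}

For a direct comparison we adopt the cut $1\le p_t\le50$ GeV and the parameters of Ref.~\cite{Jiang},
\begin{gather}
Z=82,\qquad R_A=7.1~{\rm fm},\qquad m_N=0.9315~{\rm GeV},\nonumber\\
\alpha=1/137.065,\qquad m_c=1.5~{\rm GeV},\qquad m_b=4.8~{\rm GeV}.
\end{gather}
They give $\kappa^2=975.4$ and $L=\ln(112.2~{\rm GeV}/W)$ at 5.52 TeV. At 39.4 TeV, $L$ is larger by 1.965. In the octet channels we fix the renormalization scale at the transverse mass for $p_t=2$ GeV. The two-loop coupling of Ref.~\cite{Jiang} is then $\alpha_s=0.230$ for $\eta_c$ and $0.177$ for $\eta_b$, so $\kappa^2C=6.37~\mu{\rm b/GeV^3}$ and $0.913~{\rm nb/GeV^3}$, respectively. All new numbers below follow from the displayed formulas by hand arithmetic.

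Table \ref{tab:singlet} applies Eq.~\eqref{eq:bounds} to the NLO singlet results. For a meson of mass $M$, the threshold is $W=2\sqrt{M^2+1~{\rm GeV}^2}$. For example, $\eta_c$ at 5.52 TeV has $L=2.876$ at threshold, so $F\le35.9$, $\Delta_\pm\ge1.76$ and $\epsilon\ge0.049$. Its loss is at most $0.026\times1275$ nb. The overlap thus removes between 4.9\% and 17.1\% of this channel. At 39.4 TeV we obtain only an upper bound.

\begin{table}[ht]
\caption{NLO singlet cross sections in nb. The factorized values $\sigma_0$ are taken as quoted in Ref.~\cite{Jiang}. The bounds on $\sigma$ account for nuclear overlap only. The scale and mass uncertainties of Ref.~\cite{Jiang} still apply.}
\label{tab:singlet}
\begin{tabular}{llccc}
\hline\hline
 & & $\eta_c+c\bar c$ & $\eta_b+b\bar b$ & $B_c+b\bar c$\\
\hline
5.52 TeV\quad & $\sigma_0$ & 194 & 0.027 & 0.47\\
 & $\epsilon\ge$ & 0.049 & 0.098 & 0.074\\
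 & $\sigma$ & \quad160--185\quad & \quad0.019--0.025\quad & \quad0.31--0.44\quad\\
\hline
39.4 TeV & $\sigma_0$ & 1275 & 0.30 & 5.8\\
 & $\epsilon\ge$ & 0.020 & 0.032 & 0.026\\
 & $\sigma\le$ & 1250 & 0.291 & 5.65\\
\hline\hline
\end{tabular}
\end{table}

The integrand of $J_n$ is even in $\beta$, vanishes at $\beta=0$, decays exponentially and is analytic for $|{\rm Im}\,\beta|\le\pi/2$. The trapezoidal rule therefore converges exponentially, and we use it with unit step. Table \ref{tab:nodes} lists the nodes. Summing $j_n\mathcal F$ gives, at 5.52 and 39.4 TeV respectively,
\begin{align}
\eta_c:&\quad(J_S,J_P)=(3.28,\ 4.93)\ \text{ and }\ (14.7,\ 21.6),\nonumber\\
\eta_b:&\quad(J_S,J_P)=(2.19,\ 7.51)\ \text{ and }\ (15.6,\ 48.4).
\label{eq:J}
\end{align}

\begin{table}[ht]
\caption{Nodes for Eq.~\eqref{eq:octet} with $p_t\ge1$ GeV. The luminosity $\mathcal F$ is shown at 5.52 TeV.}
\label{tab:nodes}
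\begin{tabular}{c|cccc|cccc}
\hline\hline
 & \multicolumn{4}{c|}{$\eta_c$ ($p=1/3$)} & \multicolumn{4}{c}{$\eta_b$ ($p=1/9.6$)}\\
$\beta$ & $x$ & $10^3j_S$ & $10^3j_P$ & $\mathcal F$ & $x$ & $10^3j_S$ & $10^3j_P$ & $\mathcal F$\\
\hline
1 & 2.307 & 28.00 & 57.63 & 45.41 & 1.345 & 17.83 & 216.7 & 17.77\\
2 & 3.866 & 42.85 & 50.83 & 35.57 & 1.810 & 65.08 & 181.3 & 14.76\\
3 & 8.297 & 17.87 & 18.78 & 23.86 & 3.130 & 71.23 & 79.97 & 10.19\\
4 & 20.41 & 3.80 & 4.07 & 13.86 & 6.742 & 29.15 & 27.32 & 5.65\\
5 & 53.37 & 0.61 & 0.66 & 6.95 & 16.57 & 6.30 & 6.09 & 2.56\\
6 & 143.0 & 0.09 & 0.10 & 2.99 & 43.27 & 1.01 & 1.01 & 1.11\\
7 & 386.5 & 0.01 & 0.01 & 1.23 & 115.9 & 0.15 & 0.15 & 0.73\\
\hline\hline
\end{tabular}
\end{table}

To test the quadrature we compare $(\sum j_S,\sum j_P)$ on integer and half-integer nodes. The results are $(0.0932,0.1321)$ and $(0.0932,0.1326)$ for $\eta_c$, and $(0.1908,0.5125)$ and $(0.1907,0.5148)$ for $\eta_b$. They agree within 0.5\%. The bound \eqref{eq:err} is below 3\% of each $J_n$ for $\eta_c$ and below 6\% for $\eta_b$. The upper limits on $p_t$ and $W$ act only at $W>100$ GeV and are negligible. By Eq.~\eqref{eq:const}, enlarging the exclusion distance to $2.2R_A$ would lower the $\eta_c$ coefficients by less than 2\%.

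The octet cross section of $\eta_c$, with the LDMEs in GeV$^3$, is therefore
\begin{align}
\sigma_8(5.52~{\rm TeV})&=(20.9\,O_S+31.4\,O_P)~\mu{\rm b},\nonumber\\
\sigma_8(39.4~{\rm TeV})&=(93.6\,O_S+138\,O_P)~\mu{\rm b}.
\label{eq:main}
\end{align}
Halving or doubling the renormalization scale changes it by $+34\%$ or $-19\%$. Other ions and energies enter only through $\kappa$ and $L_0$. Expanding the sums in $L_0$ gives, for $\eta_c$,
\begin{align}
J_S&=0.1243L_0^3-0.267L_0^2+0.250L_0-0.027,\nonumber\\
J_P&=0.1761L_0^3-0.344L_0^2+0.304L_0-0.014 .
\end{align}

Heavy-quark spin symmetry gives $O_S=\langle\mathcal O^{J/\psi}({}^1S_0^{[8]})\rangle$ and $O_P=3\langle\mathcal O^{J/\psi}({}^3P_0^{[8]})\rangle/m_c^2$ \cite{BBL}. Table \ref{tab:octet} uses the six sets collected in Table I of Ref.~\cite{FQ}. At 5.52 TeV the octet part exceeds the NLO singlet part for every set. Five of the sets differ widely in $O_S$ and $O_P$, yet all give a total of 1.7--2.6 $\mu$b. The reason is that Eq.~\eqref{eq:main} measures $O_S+1.5\,O_P$, which is close to the combination $O_S+1.3\,O_P$ fixed by $J/\psi$ hadroproduction at large $p_t$ \cite{MWC}.

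Data from $B$ factories instead give $O_S+\frac43O_P<(2.0\pm0.6)\times10^{-2}$ GeV$^3$ \cite{ZMWC}. For non-negative LDMEs, the central value implies $\sigma_8<0.5~\mu$b at 5.52 TeV. The UPC rate is thus sensitive to the known conflict between these determinations.

\begin{table}[ht]
\caption{Cross sections of $\eta_c$ in $\mu$b, with LDMEs in $10^{-3}$ GeV$^3$. The total adds $0.17~\mu$b from Table \ref{tab:singlet}. The ratio is taken to the 194 nb of Ref.~\cite{Jiang}.}
\label{tab:octet}
\begin{tabular}{l|cc|ccc|c}
\hline\hline
 & & & \multicolumn{3}{c|}{5.52 TeV} & 39.4 TeV\\
LDME set & $O_S$ & $O_P$ & $\sigma_8$ & total & ratio & $\sigma_8$\\
\hline
Butensch\"on--Kniehl \cite{BK} & 30.4 & $-12.1$ & 0.25 & 0.43 & 2.2 & 1.2\\
Chao et al. \cite{Chao} & 89.0 & 16.8 & 2.4 & 2.6 & 13 & 10.6\\
Sun--Zhang \cite{SZ} & 7.4 & 60.0 & 2.0 & 2.2 & 11 & 9.0\\
Feng et al. \cite{Feng} & 56.6 & 10.3 & 1.5 & 1.7 & 8.6 & 6.7\\
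Brambilla et al. \cite{BCVW} & $-34.7$ & 92.1 & 2.2 & 2.3 & 12 & 9.4\\
Brambilla et al. \cite{BBW} & 0.68 & 56.4 & 1.8 & 2.0 & 10 & 7.8\\
\hline\hline
\end{tabular}
\end{table}

For $\eta_b$, the $\Upsilon(1S)$ fit of Ref.~\cite{Han} translates into $O_S+(3.8/3)\,O_P=0.137\pm0.011$ GeV$^3$. We take the central value and assume both LDMEs to be non-negative. Equation \eqref{eq:J} then gives $\sigma_8=0.27$--$0.74$ nb at 5.52 TeV and $2.0$--$4.8$ nb at 39.4 TeV. The earlier predictions were 0.027 nb and 0.30 nb.

With the integrated luminosities of Ref.~\cite{Jiang}, the five larger sets give $(0.8$--$1.3)\times10^4$ produced $\eta_c$ mesons in 5 nb$^{-1}$ at the HL-LHC, compared with 970. In 110 nb$^{-1}$ at the FCC, their octet part alone gives $(0.7$--$1.2)\times10^6$, compared with $1.4\times10^5$. The $\eta_b$ yield at the FCC rises from about 30 to about 200--500.

We close with the limits of these results. The octet coefficients are of leading order, whereas the LDMEs come from NLO fits, so the totals are not complete NLO predictions. Scale variation may underestimate the missing terms, since large negative corrections occur in $\gamma\gamma\to J/\psi+\gamma$ \cite{Zhan} and in $^1P_1^{[8]}$ photoproduction \cite{FQ}. The octet rate also comes mostly from $p_t$ of a few GeV or less, where soft-gluon emission during hadronization can matter, especially for $\eta_b$. Like Ref.~\cite{Jiang}, we omit resolved photons, feed-down and the singlet process $\gamma\gamma\to\eta_Q+gg$. None of these limitations affects Eqs.~\eqref{eq:lumi} and \eqref{eq:bounds}.

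\section{SUMMARY}
\label{sec:sum}

We have extended the prediction of Ref.~\cite{Jiang} for inclusive pseudoscalar quarkonium production in UPC to include nuclear survival and the color-octet channels. Equation \eqref{eq:lumi} gives the polarized two-photon luminosity of black-disk nuclei in closed form with a bounded remainder. Equation \eqref{eq:bounds} converts published factorized cross sections into bounds for intact ions. Both hold for any hard process, and Table \ref{tab:singlet} applies them to $\eta_c$, $\eta_b$ and $B_c$.

The larger change comes from the $O(\alpha^2\alpha_s)$ channels of Eq.~\eqref{eq:main}. For five of the six LDME sets in Table \ref{tab:octet}, they raise the $\eta_c$ cross section at 5.52 TeV from 194 nb to about 2 $\mu$b, so that associated production supplies only about a tenth of the rate or less. The octet events contain no additional charm pair, which offers a way to separate them from $\eta_c+c+\bar c$. Their NLO correction is the natural next calculation.

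\end{document}
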